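\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\def\vp{\varphi}
\def\ve{\varepsilon}

\begin{document}

\title{An elementary proof of Bourgain's multilinear mean value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Bourgain's $(n-1)$-linear mean value theorem for exponential sums of Bombieri--Iwaniec type, in every dimension and with arbitrary coefficients. The tools are Taylor's formula, orthogonality and H\"older's inequality. No decoupling theorem, Strichartz inequality or divisor bound is used.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Summary}

Let $n\geq 3$ and let $\vp_2,\ldots,\vp_{n-1}$ be real functions on $[\frac12,1]$. For a set $U$ of integers in $[\frac N2,N]$ and complex numbers $a_k$, put
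\[
f_U(x)=\sum_{k\in U}a_k\,e\Big(kx_0+k^2x_1+\sum_{i=2}^{n-1}N\vp_i\Big(\frac kN\Big)x_i\Big),
\qquad \|a\|_U^2=\sum_{k\in U}|a_k|^2,
\]
where $e(t)=e^{2\pi it}$. The main result of \cite{B}, Theorem 1 there, is the case $a_k=1$ of
\begin{equation}\label{main}
\Big\|\prod_{j=1}^{n-1}f_{U_j}\Big\|_{L^p([0,1]^n)}\ll N^\ve\prod_{j=1}^{n-1}\|a\|_{U_j},
\qquad p=\frac{2(n+1)}{n-1}.
\end{equation}
Here the $U_j$ are intervals at mutual distance $\gg N$, and the Wronskian $W(\vp_2''',\ldots,\vp_{n-1}''')$ is assumed not to vanish. General coefficients are the subject of a remark in \cite{B}. From \eqref{main}, Bourgain derives bounds for the first spacing problem and for the mean values of Robert and Sargos. The case $n=3$ leads to the eighth moment theorem, which Bombieri and Iwaniec \cite{B-I} had obtained by Poisson summation and which Watt \cite{Wa} proved by elementary means for $\vp_2(t)=t^{3/2}$.

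The argument in \cite{B} rests on two deep results. One is $\ell^p$ decoupling in $\mathbb R^n$ for hypersurfaces with indefinite second fundamental form \cite{B-D2}, applied to a sum of $n-1$ arcs. The other is the periodic Strichartz inequality \cite{B-D1}. Related moments with polynomial phases have since been treated by small cap decoupling \cite{G-M,J-O}, and there are now short proofs of decoupling for the parabola \cite{L,C-D-W} and the moment curve \cite{G-L-Y-Z}. We know of no earlier proof of \eqref{main} for general $n$ that does without a decoupling theorem.

Our proof goes through the stronger, asymmetric inequality
\begin{equation}\label{asym}
\int_{[0,1]^n}|f_{U_1}|^6\prod_{j=2}^{n-1}|f_{U_j}|^2\,dx
\ll N^\ve\|a\|_{U_1}^6\prod_{j=2}^{n-1}\|a\|_{U_j}^2 .
\end{equation}
All exponents are now even, so there is an underlying diophantine system. We absorb the squares into a measure $\nu$ and do not decompose them further. One application of Taylor's formula shows that the six remaining variables obey the same spacing law as for the system $\sum\pm k=\sum\pm k^2=0$ (Lemma \ref{spacing}). After that, neither $n$ nor the $\vp_i$ play any role, and a short iteration bounds the sixth moment with respect to $\nu$.

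That iteration is not new. It is the quadratic case of Wooley's efficient congruencing \cite{W} (see also \cite{HB,P}), in the archimedean form given by Li \cite{L}, and it starts from the dichotomy of Bourgain and Guth \cite{B-G}. Placing unequal exponents on separated arcs in order to reach a problem of lower dimension is also the idea of \cite{G-L-Y-Z}. What we add is the reduction to \eqref{asym} and the spacing lemma. We also run the iteration on an extremal interval, which removes the need for rescaling. All steps are proved below.

A word on the hypothesis. In \cite[\S2]{B} the Wronskian serves to show that the sum of the arcs has non-zero curvature. This curvature condition, \eqref{curv} below, is all that we assume, so we cover every case reached by the proof in \cite{B}. For $n=3$, and for the power functions of the applications, it holds for all separated intervals in $[\frac N2,N]$. For general $\vp_i$ it follows from $W\neq0$ when the sets $U_j/N$ lie in a common, sufficiently short interval. The theorem has to be read with some such proviso: we show at the end that for $n=6$ it is false otherwise.

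Section 1 discusses the curvature condition and Section 2 contains the spacing lemma. Inequality \eqref{asym} is proved in Section 3, and \eqref{main} in Section 4. Constants never depend on $N$, the $U_j$ or the $a_k$.

\section{The curvature condition}

Let $\Phi(t)=(t,t^2,\vp_2(t),\ldots,\vp_{n-1}(t))$ be of class $C^2$, and let $T_1,\ldots,T_{n-1}$ be closed subintervals of $[\frac12,1]$. We assume that $U_j\subset NT_j\cap\mathbb Z$ and
\begin{equation}\label{curv}
\det\big[\Phi''(t_i),\Phi'(t_1),\ldots,\Phi'(t_{n-1})\big]\neq0
\qquad(t_j\in T_j,\ 1\leq i\leq n-1).
\end{equation}
This says that $\Phi(T_1)+\cdots+\Phi(T_{n-1})$ has non-zero Gaussian curvature, and it is the condition (2.7) of \cite{B}.

To relate it to the Wronskian, let the $\vp_i$ be smooth. Call a closed interval $T\subset[\frac12,1]$ \emph{admissible} if no non-trivial linear combination of $\vp_2''',\ldots,\vp_{n-1}'''$ has $n-2$ distinct zeros in $T$.

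\begin{lemma}\label{wronskian}
{\rm (a)} Disjoint closed subintervals $T_1,\ldots,T_{n-1}$ of an admissible interval satisfy \eqref{curv}.

{\rm (b)} If $W=W(\vp_2''',\ldots,\vp_{n-1}''')$ has no zero on a closed interval, then all its sufficiently short closed subintervals are admissible.
\end{lemma}

\begin{proof}
(a) Let $u=(u_0,\ldots,u_{n-1})$ be orthogonal to the columns in \eqref{curv}, and put $P=u\cdot\Phi$. Then $P'$ vanishes at every $t_j$ and $P''(t_i)=0$. By Rolle's theorem $P''$ has $n-1$ distinct zeros and $P'''$ has $n-2$. Hence $u_2=\cdots=u_{n-1}=0$. Now $P'=u_0+2u_1t$ has two zeros, so $u=0$.

(b) If $\sum u_i\vp_i'''$ has $n-2$ distinct zeros in $T$, its $r$th derivative vanishes at some $s_r\in T$ for each $0\leq r\leq n-3$. When $T$ is short, $\det\big(\vp_i^{(3+r)}(s_r)\big)$ is uniformly close to $W(s_0)$. It is therefore non-zero, and all $u_i$ vanish.
\end{proof}

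The whole of $[\frac12,1]$ is admissible if $n=3$ and $\vp_2'''$ has no zero. By Descartes' rule of signs, it is also admissible if $\vp_i(t)=t^{\alpha_i}$ with distinct real $\alpha_i\notin\{0,1,2\}$. This includes the pairs $(t^{3/2},t^{1/2})$ and $(t^3,t^4)$ used in \cite{B}.

We now begin the proof of \eqref{asym}, assuming only \eqref{curv}. By the triangle inequality we may cut each $T_j$, and with it $U_j$, into a bounded number of pieces. The matrices in \eqref{curv} have uniformly bounded inverses, and $\Phi',\Phi''$ are uniformly continuous. Taking the pieces short enough, we may therefore suppose that, for a constant $0<\kappa\leq1$ and all real $\lambda_j$,
\begin{equation}\label{indep}
|\lambda_0v_0+\lambda_1v_1+\cdots+\lambda_{n-1}v_{n-1}|\geq\kappa\max_j|\lambda_j|
\end{equation}
whenever $v_0\in\conv\Phi''(T_1)$ and $v_j\in\conv\Phi'(T_j)$ for $j\geq1$. Here $\conv$ denotes the convex hull and $|\cdot|$ the maximum norm.

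\section{A spacing lemma}

Let $w(y)=\big(\frac{\sin(\pi\kappa y/2)}{\pi\kappa y/2}\big)^2$. This function is integrable, it is at least $4/\pi^2$ on $[0,1]$, and its Fourier transform vanishes outside $[-\frac\kappa2,\frac\kappa2]$. On $X=[0,1]^2\times\mathbb R^{n-2}$ define
\[
d\mu=w(x_2)\cdots w(x_{n-1})\,dx,\qquad d\nu=|f_{U_2}\cdots f_{U_{n-1}}|^2\,d\mu .
\]
The left side of \eqref{asym} is $\ll\int|f_{U_1}|^6d\nu$.

Put $\Gamma(k)=N\Phi(k/N)$. Expand a product of sums $f_U$ and their conjugates, giving the sign $-$ to the variables of the conjugated sums. A term with variables $k_s$ has $\mu$-integral zero unless
\begin{equation}\label{system}
\sum\pm k_s=\sum\pm k_s^2=0,\qquad\Big|\sum\pm\Gamma(k_s)\Big|\leq\frac\kappa2 .
\end{equation}
For $l_j,l_j'\in U_j$, integration of $\Gamma'$ gives
\begin{equation}\label{chord}
\Gamma(l_j)-\Gamma(l_j')=(l_j-l_j')v_j\quad\text{with}\quad v_j\in\conv\Phi'(T_j).
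\end{equation}
By \eqref{indep}, only terms with all $|l_j-l_j'|\leq\frac12$ contribute to $\nu(X)$. These are the diagonal terms, so
\begin{equation}\label{mass}
\nu(X)=\mu(X)\prod_{j=2}^{n-1}\|a\|_{U_j}^2 .
\end{equation}

\begin{lemma}\label{spacing}
Let $J,J'$ be intervals with $|J'|=M$ and $\dist(J,J')\geq D>0$. Let $k,k'\in J\cap U_1$, $m_1,\ldots,m_4\in J'\cap U_1$ and $l_j,l_j'\in U_j$ for $2\leq j\leq n-1$. Suppose that \eqref{system} holds, with the sign $+$ for $k,m_1,m_2,l_j$ and the sign $-$ for $k',m_3,m_4,l_j'$. Then
\[
|k-k'|\leq C_0M^2/D,
\]
where $C_0$ depends only on $\kappa$ and $\max|\Phi''|$.
\end{lemma}

\begin{proof}
Put $v_1=\Gamma'(m_1)\in\Phi'(T_1)$ and
\[
\Delta=\int_{k'}^k(u-m_1)\,du=\tfrac12\big[(k-m_1)^2-(k'-m_1)^2\big].
\]
Between $k'$ and $k$ the integrand has constant sign and modulus at least $D$. Thus $|\Delta|\geq D|k-k'|$, and it is enough to show that $|\Delta|\ll M^2$.

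The difference $\Gamma'(u)-v_1$ is $(u-m_1)/N$ times an element of $\conv\Phi''(T_1)$. Integrating, and using the constant sign again, we get
\[
\Gamma(k)-\Gamma(k')=(k-k')v_1+\frac\Delta Nv_0\quad\text{with}\quad v_0\in\conv\Phi''(T_1).
\]
Also $\Gamma(m_i)=\Gamma(m_1)+(m_i-m_1)v_1+O(M^2/N)$. Inserting these formulas and \eqref{chord} in \eqref{system} gives, for some real $\lambda$,
\[
\Big|\frac\Delta Nv_0+\lambda v_1+\sum_{j=2}^{n-1}(l_j-l_j')v_j\Big|\leq\frac\kappa2+O\Big(\frac{M^2}N\Big).
\]
By \eqref{indep}, the numbers $|\Delta|/N$ and $|l_j-l_j'|$ are all at most $\frac12+CM^2/N$.

If $CM^2/N\geq\frac12$, this gives $|\Delta|\leq2CM^2$. Otherwise $l_j=l_j'$ for every $j$, and the two equations in \eqref{system} involve only $k,k',m_1,\ldots,m_4$. They remain true when $m_1$ is subtracted from each variable. Hence
\[
2\Delta=(m_3-m_1)^2+(m_4-m_1)^2-(m_2-m_1)^2,
\]
and $|\Delta|\leq M^2$.
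\end{proof}

For a real interval $J$ we write $f_J=f_{J\cap U_1}$ and $\|a\|_J=\|a\|_{J\cap U_1}$. Let $J,J'$ be as in the lemma, and let $J$ be partitioned into intervals $Q$ of length $H$. The lemma shows that $\int f_Q\overline{f_{Q'}}\,|f_{J'}|^4d\nu=0$ unless $\dist(Q,Q')\leq C_0M^2/D$. Applying $2|f_Qf_{Q'}|\leq|f_Q|^2+|f_{Q'}|^2$ to the remaining pairs, we obtain
\begin{equation}\label{orth}
\int|f_J|^2|f_{J'}|^4d\nu\leq\Big(3+\frac{2C_0M^2}{DH}\Big)\sum_Q\int|f_Q|^2|f_{J'}|^4d\nu .
\end{equation}
From here on, \eqref{mass} and \eqref{orth} are the only properties of $\nu$ that we use.

\section{The sixth moment on an extremal interval}

Fix $\ve>0$. Put $C_1=3+2C_0$ and $q=\lceil22/\ve\rceil$, and choose an integer $K$ so large that
\begin{equation}\label{K}
4^6K^{-\ve}+C_1^2K^{-1}<1 .
\end{equation}
Let $I_0=[0,K^R)$, where $N<K^R\leq KN$. Consider the finite family of intervals $[iK^r,(i+1)K^r)\subset I_0$ with integers $i,r\geq0$. We may assume that $\int|f_{U_1}|^6d\nu>0$. Among the intervals $J$ of the family with $\|a\|_J\neq0$, let $I$ maximize $|J|^{-\ve}\|a\|_J^{-6}\int|f_J|^6d\nu$. Write
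\[
|I|=L=K^r,\qquad\int|f_I|^6d\nu=A\|a\|_I^6 .
\]
Then $A>0$, and every $J$ in the family satisfies
\begin{equation}\label{ext}
\int|f_J|^6d\nu\leq A\Big(\frac{|J|}L\Big)^\ve\|a\|_J^6 .
\end{equation}
By Cauchy--Schwarz $|f_I|^2\leq L\|a\|_I^2$, so $A\leq L^3\nu(X)$. Taking $J=I_0$ gives
\[
\int|f_{U_1}|^6d\nu\leq L^3(KN)^\ve\,\nu(X)\,\|a\|_{U_1}^6 .
\]
In view of \eqref{mass}, inequality \eqref{asym} follows once $L$ is shown to be bounded. We claim that $r<2^q$.

Suppose that $r\geq2^q$. For $1\leq b\leq r$, let $\mathcal P_b$ be the partition of $I$ into the intervals of the family of length $LK^{-b}$. Let $B_b\geq0$ be the least number such that
\[
\int|f_J|^2|f_{J'}|^4d\nu\leq B_b\,A\,\|a\|_J^2\|a\|_{J'}^4
\]
for all $J\in\mathcal P_1\cup\cdots\cup\mathcal P_b$ and $J'\in\mathcal P_b$ with $\dist(J,J')\geq L/K$. By H\"older's inequality and \eqref{ext}, $B_b\leq1$. We shall obtain incompatible bounds for $B_1$.

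\subsection{A lower bound}
Fix $x$, and let $J'\in\mathcal P_1$ maximize $|f_{J'}(x)|$. All but at most three $J\in\mathcal P_1$ have $\dist(J,J')\geq L/K$. If each of these distant $J$ satisfies $K|f_J|\leq|f_{J'}|$ at $x$, then $|f_I|\leq4|f_{J'}|$. If one of them does not, then $|f_I|^6\leq K^6|f_{J'}|^6\leq K^8|f_J|^2|f_{J'}|^4$. In both cases
\[
|f_I|^6\leq4^6\sum_{J\in\mathcal P_1}|f_J|^6+K^8\sum_{\substack{J,J'\in\mathcal P_1\\ \dist(J,J')\geq L/K}}|f_J|^2|f_{J'}|^4 .
\]
Integrate against $\nu$, use \eqref{ext} in the first sum, and divide by $A\|a\|_I^6$. Since $\sum_{J\in\mathcal P_1}\|a\|_J^2=\|a\|_I^2$, we get
\begin{equation}\label{lower}
1\leq4^6K^{-\ve}+K^8B_1 .
\end{equation}

\subsection{An upper bound}
Let $2b\leq r$, and let $J,J'$ be as in the definition of $B_b$. Apply \eqref{orth} with $M=LK^{-b}$, $D=L/K$ and $H=LK^{-2b}$. As $M^2/(DH)=K$, this gives
\[
\int|f_J|^2|f_{J'}|^4d\nu\leq C_1K\sum_{Q\in\mathcal P_{2b},\ Q\subset J}\int|f_Q|^2|f_{J'}|^4d\nu .
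\]
Each pair $(J',Q)$ is allowed in the definition of $B_{2b}$. By Cauchy--Schwarz and \eqref{ext},
\begin{align*}
\int|f_Q|^2|f_{J'}|^4d\nu
&\leq\Big(\int|f_{J'}|^2|f_Q|^4d\nu\Big)^{1/2}\Big(\int|f_{J'}|^6d\nu\Big)^{1/2}\\
&\leq B_{2b}^{1/2}K^{-\ve b/2}A\,\|a\|_Q^2\|a\|_{J'}^4 .
\end{align*}
Summing over $Q$ yields
\[
B_b\leq C_1K\cdot K^{-\ve b/2}B_{2b}^{1/2}.
\]
Use this for $b=1,2,4,\ldots,2^{q-1}$. The inequality for $b$ is raised to the power $1/b$, so each step gains the same factor $K^{-\ve/2}$, while the exponents of $C_1K$ add up to less than $2$. Since $B_{2^q}\leq1$, we conclude that
\[
B_1\leq(C_1K)^2K^{-\ve q/2}\leq C_1^2K^{-9}.
\]
Together with \eqref{lower}, this contradicts \eqref{K}. Hence $r<2^q$, and \eqref{asym} is proved.

\section{The multilinear mean value theorem}

Condition \eqref{curv} is symmetric in the $T_j$, so \eqref{asym} holds with the sixth power on any one of the factors. Since $(n-1)p=6+2(n-2)$, we have
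\[
\prod_{j=1}^{n-1}|f_{U_j}|^p=\prod_{i=1}^{n-1}\Big(|f_{U_i}|^6\prod_{j\neq i}|f_{U_j}|^2\Big)^{\frac1{n-1}} .
\]
H\"older's inequality now gives \eqref{main}, which completes the proof of the following result.

\begin{theorem}\label{general}
Let $n\geq3$, let $\vp_2,\ldots,\vp_{n-1}$ be of class $C^2$, and let $T_1,\ldots,T_{n-1}$ satisfy \eqref{curv}. Then \eqref{main} and \eqref{asym} hold for every $\ve>0$, all sets $U_j\subset NT_j\cap\mathbb Z$ and all complex coefficients $a_k$.
\end{theorem}

It remains to put this in the form given in \cite{B}. Let $T$ be admissible, and let the sets $U_j\subset NT\cap\mathbb Z$ be at mutual distance at least $cN$. Divide $T$ into a fixed number of closed intervals of length less than $c/2$, and split each $U_j$ accordingly. If one of these intervals meets $U_i/N$ and another meets $U_j/N$, with $i\neq j$, then they are disjoint. So Lemma \ref{wronskian} and Theorem \ref{general} apply to each of the boundedly many resulting products, and we obtain Bourgain's theorem.

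\begin{theorem}[{\cite[Theorem 1]{B}}]\label{bourgain}
Let $n\geq3$ and let $\vp_2,\ldots,\vp_{n-1}$ be smooth, with $W(\vp_2''',\ldots,\vp_{n-1}''')\neq0$ on a closed subinterval of $[\frac12,1]$. Let $T$ be any sufficiently short closed subinterval of it, or more generally any admissible interval. If $U_1,\ldots,U_{n-1}\subset NT\cap\mathbb Z$ are at mutual distance at least $cN$, then
\[
\Big\|\prod_{j=1}^{n-1}\sum_{k\in U_j}e\Big(kx_0+k^2x_1+\sum_{i=2}^{n-1}N\vp_i\Big(\frac kN\Big)x_i\Big)\Big\|_{L^{\frac{2(n+1)}{n-1}}([0,1]^n)}\ll N^{\frac{n-1}2+\ve},
\]
and \eqref{main} holds for arbitrary coefficients. The constants depend only on $\Phi$, $T$, $c$ and $\ve$.
\end{theorem}

\noindent{\bf Remarks.}

(i) The constants in Theorem \ref{general} depend only on $n$, $\ve$, the $C^2$ norm of $\Phi$, the modulus of continuity of $\Phi''$ and a lower bound for the modulus of the determinants \eqref{curv}. Uniformity of this kind is needed for the rescaled phases in \cite[\S4]{B}.

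(ii) Working inside $T$ costs nothing when the goal is a moment of a single sum, as it is in the applications in \cite{B}. One first cuts $[\frac12,1]$ into a bounded number of admissible intervals.

(iii) The condition $W\neq0$ on $[\frac12,1]$ does not by itself give \eqref{main} for all separated intervals in $[\frac N2,N]$. Take $n=6$, so that $p=\frac{14}5$, and let $V$ be the span of
\[
\cos40\pi t,\quad\sin40\pi t,\quad\cos80\pi t,\quad\sin80\pi t.
\]
This is the solution space of a linear differential equation of order four with constant coefficients, and differentiation is invertible on it. Hence $V$ has a basis $\vp_2,\ldots,\vp_5$ with $\vp_i^{(r)}(0)=\delta_{ir}$ for $2\leq i,r\leq5$, and $W(\vp_2''',\ldots,\vp_5''')$ has no zero.

Let $N$ be a large multiple of $40$ and take $a_k=1$. For $1\leq j\leq5$ put $c_j=\frac N2+\frac{jN}{20}$ and $U_j=\{c_j+m:1\leq m\leq N^{4/5}\}$. The $\vp_i$ have period $\frac1{20}$, so the phase at $k=c_j+m$ differs from the phase at $k=c_j$ by
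\[
my+(2c_jm+m^2)x_1+\sum_{r=2}^5\frac{m^rx_r}{r!\,N^{r-1}}+O(N^{-1/5}),
\qquad y=x_0+\sum_{i=2}^5\vp_i'(0)x_i .
\]
With $\eta>0$ a small constant, impose
\[
\dist(y,\mathbb Z)\leq\eta N^{-4/5},\qquad x_1\leq\eta N^{-9/5},\qquad x_r\leq\eta N^{\frac r5-1}\quad(2\leq r\leq5).
\]
These conditions define a subset of $[0,1]^6$ of measure $\gg N^{-19/5}$ on which every $|f_{U_j}|\gg N^{4/5}$. Thus $\int\prod|f_{U_j}|^p\,dx\gg N^{37/5}$, whereas \eqref{main} would give $O(N^{7+\ve})$.

The failure persists if the $U_j$ are lengthened to $1\leq m\leq N/40$. Keep only $x_1\leq\eta N^{-2}$. Up to unimodular factors, the five sums are then translates in $x_0$, by $O(\eta/N)$, of one trigonometric polynomial $F$ of degree $N/40$. By Bernstein's inequality each translate is within $O(\eta)\|F\|_{14}$ of $F$ in $L^{14}(dx_0)$, so $\int\prod|f_{U_j}|^pdx_0\gg\int|F|^{14}dx_0$. For $x_2,\ldots,x_5$ as above, the last integral is $\gg N^{52/5}$, by M.~Riesz's theorem applied to the partial sum over $m\leq N^{4/5}$. Integrating over $x_1,\ldots,x_5$ gives the lower bound $N^{36/5}$.

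For $n=4,5$ we make no claim about configurations that violate \eqref{curv}. They lie outside the proof in \cite{B} as well.

\end{document}
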